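\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Hidden oscillations and arbitrary dynamics\\ in feedback systems with antithetic controllers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Antithetic controllers are designed to drive the output of a biochemical network to a set point, and they are usually tuned by linearization. For stable positive linear plants, all closed-loop solutions are known to be bounded. Does a locally stable equilibrium then attract them all? We show that it need not, already in the original four-dimensional gene expression model. There, the solution starting from zero concentrations can approach a large periodic orbit although the linear stability margin is arbitrarily wide. For cascades of any length we determine, up to absolute constants, the true threshold on the sequestration rate for global stability at all gains: it is the mean of the \emph{reciprocal} of the plant delay. Finally, if the output may read several stages of the cascade, then every antithetic controller can generate any prescribed dynamics, up to a small error and a factor of rotations, while the equilibrium stays stable. This includes chaos and any finite number of stable limit cycles.
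\end{abstract}

\section{Introduction}

Consider an antithetic integral controller, with species $z_1,z_2\ge0$, in feedback with a linear plant:
\begin{equation}\label{eq:orig}
\begin{aligned}
\dot z_1&=\alpha_1-\alpha_2z_1z_2\\
\dot z_2&=\alpha_3y-\alpha_4z_1z_2
\end{aligned}
\qquad\text{and}\qquad
\begin{aligned}
\dot x&=Ax+bz_1,\\
y&=c^\top x.
\end{aligned}
\end{equation}
Throughout, $\alpha_i>0$, the matrix $A$ is Hurwitz and Metzler, $b,c\ge0$, and $G:=-c^\top A^{-1}b>0$. At the unique equilibrium, $y^*=\alpha_1\alpha_4/(\alpha_2\alpha_3)$, $z_1^*=y^*/G$ and $z_2^*=\alpha_3G/\alpha_4$. The controller affects the dynamics only through two rates,
\[
\kappa:=\alpha_2z_2^*\quad\text{(the gain)},\qquad \sigma:=\alpha_4z_1^*\quad\text{(the sequestration rate)}.
\]
Multiplying $\alpha_1$ and $\alpha_3$ by a common factor changes $\kappa$ and leaves $\sigma$ and $y^*$ fixed.

The controller was proposed by Briat, Gupta and Khammash \cite{BGK} and has been built in living cells \cite{Aoki}. Its design theory is mostly local \cite{Olsman,Briat}. In particular, Briat \cite{Briat} showed that for a suitable range of sequestration rates the equilibrium is locally stable at every gain. Three global facts are relevant here. Wafi, de Oliveira and Sontag \cite{WOS} proved that every nonnegative solution of \eqref{eq:orig} is bounded. Cascade plants enjoy a Poincar\'e--Bendixson property \cite{MPS,MWS,KGM}. Jongeneel \cite{Jong} proved global asymptotic stability for first-order plants. These facts leave two basic questions. Does local stability guarantee regulation from all initial states? And how complicated can the bounded dynamics be? Coexistence of a stable equilibrium and a cycle has been seen in simulations with a nonlinear plant \cite{Olsman,OF}, and chaos has been reported for a variant of the controller with nonlinear kinetics \cite{Zand}. We are not aware of an earlier answer to either question for \eqref{eq:orig}.

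We answer both. Let $h$ be the impulse response of the plant, normalized to have integral one, and put
\[
\Lambda:=\int_0^\infty \frac{h(t)}{t}\,dt .
\]
Theorem~\ref{thm:threshold} shows that a cascade is globally stabilized at all gains if $\sigma\le c_0\Lambda$, with $c_0$ an absolute constant, and is not if $\sigma>4\Lambda$. For the gene expression model with degradation rates $\beta_2,\beta_4$, the corresponding local threshold is $\beta_2+\beta_4$, which can exceed $\Lambda$ by any factor. In that model, local stability fails to imply global stability whenever $\beta_2\ne\beta_4$ (Theorem~\ref{thm:4d}). Theorem~\ref{thm:universal} shows that if the output is a positive combination of the stages of a cascade, then the closed loop can imitate an arbitrary vector field.

The oscillations come from integrator windup. While an excess of $z_2$ is being consumed, $z_1$ behaves like $1/z_2$. It grows like the reciprocal of the time left, and the plant averages this signal against $h$, which produces $\Lambda$. If $\sigma$ is large compared with $\Lambda$, the output is still low when $z_2$ runs out, and a burst of $z_1$ restores the excess. Below the threshold, we combine an amplitude bound based on the same picture with the Lyapunov function of \cite{Jong}.

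Arbitrary dynamics come from a different source. We tune the plant so that several oscillatory modes are nearly neutral. The controller creates combination frequencies, and the response of the plant at these frequencies determines the equations for the amplitudes. Realizing vector fields on center manifolds is a known strategy \cite{Pol}. The closest result is that of Choi and LeBlanc \cite{CL}, who realize amplitude equations in delay equations by choosing the nonlinearity. Here the nonlinearity is fixed, the linear part must be positive, and all remaining modes must be stable.

Section~\ref{sec:main} states and proves the two general theorems. Section~\ref{sec:4d} treats the four-dimensional model, Section~\ref{sec:example} gives explicit parameters, and Section~\ref{sec:conc} lists what remains open. Two technical lemmas are in the appendix.

\section{Main results}\label{sec:main}

Put $u=z_1/z_1^*$ and $v=z_2/z_2^*$, and rescale $x$ and $y$ so that $G=y^*=1$. Then \eqref{eq:orig} becomes
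\begin{equation}\label{eq:sys}
\dot u=\kappa(1-uv),\qquad \dot v=\sigma(y-uv),\qquad \dot x=Ax+bu,\qquad y=c^\top x .
\end{equation}
We write $h(t)=c^\top e^{At}b\ge0$, denote its Laplace transform by $H$, and put $\nu^\top=-c^\top A^{-1}\ge0$. The variables $w:=u-1$ and $z:=v/\sigma-u/\kappa$ satisfy
\begin{equation}\label{eq:z}
\dot z=y-1\ge-1,\qquad \dot u=\kappa(1-\sigma uz)-\sigma u^2 .
\end{equation}
The characteristic equation at the equilibrium is
\begin{equation}\label{eq:char}
s(s+\kappa+\sigma)+\kappa\sigma H(s)=0 .
\end{equation}
A \emph{cascade} is a plant $\tau_i\dot x_i=x_{i-1}-x_i$, $i=1,\dots,n$, with $x_0=u$ and $y=x_n$. A \emph{tapped cascade} has the same state equations and output $y=\sum_ic_ix_i$, with all $c_i>0$. All solutions are taken in the nonnegative orthant, and are therefore bounded by \cite[Theorem~1]{WOS}.

\begin{theorem}\label{thm:threshold}
There is an absolute constant $c_0>0$ with the following properties.
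\begin{enumerate}[label=(\roman*)]
\item If the plant is a cascade with $n\ge2$ and $\sigma\le c_0\Lambda$, then the equilibrium is globally asymptotically stable for every $\kappa>0$.
\item Suppose $c^\top b=0$, as holds for every cascade with $n\ge2$, and let $\sigma>4\Lambda$. There is $C>0$ such that, for all large $\kappa$, every solution starting sufficiently close to the origin satisfies
\[
\limsup_{t\to\infty}y(t)\ge \kappa^{1/3}/C,\qquad \liminf_{t\to\infty}y(t)\le C\kappa^{-1/3}.
\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:universal}
Fix any $\alpha_1,\dots,\alpha_4,G>0$. Let $\mathcal B\subset\R^m$ be a compact region with smooth boundary, let $F$ be a smooth vector field on $\mathcal B$ pointing strictly inward on the boundary, and let $\varepsilon>0$. There is $\omega\in(0,\infty)^m$ such that, for every sufficiently small $\delta>0$, some tapped cascade with DC gain $G$ has the following properties.
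\begin{enumerate}[label=(\roman*)]
\item The closed-loop equilibrium is exponentially stable.
\item There is a forward invariant manifold $\mathcal M\cong\mathcal B\times\mathbb T^m$, not containing the equilibrium. Every solution starting near $\mathcal M$ is exponentially asymptotic to a solution in $\mathcal M$.
\item In coordinates $(p,\theta)\in\mathcal B\times\mathbb T^m$, the dynamics on $\mathcal M$ is
\[
\dot p=\delta F_\delta(p)+O(\delta^3),\qquad \dot\theta=\omega_\delta(p)+O(\delta^3).
\]
Here $\|F_\delta-F\|_{C^1}<\varepsilon$, $\omega_\delta\to\omega$ in $C^1$ as $\delta\to0$, and the remainders are measured in $C^1$.
\end{enumerate}
The matrices $A$ and $b$ do not depend on $\delta$.
\end{theorem}

\begin{corollary}\label{cor:chaos}
For every antithetic controller, a suitable tapped cascade has a stable equilibrium together with any prescribed finite number of stable limit cycles. Another has a stable equilibrium together with an attracting manifold on which every solution has a positive Lyapunov exponent.
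\end{corollary}

These attractors do represent failures of regulation. Indeed, if $y(t)\to1$, then $z$ is constant along every orbit in the limit set. By \eqref{eq:z}, $u$ is then constant too, so the limit set is the equilibrium.

\subsection{Proof of Theorem~\ref{thm:threshold}(i)}

We reduce the claim to the absence of periodic orbits, bound the amplitude of such orbits, and then exclude them.

\begin{lemma}\label{lem:PB}
If the plant is a cascade and the equilibrium is asymptotically stable, then every solution converges to the equilibrium or to a nonconstant periodic orbit.
\end{lemma}

\begin{proof}
By \eqref{eq:z}, on the convex set $\{u>0\}$ the loop $u\to x_1\to\dots\to x_n\to z\to u$ is a monotone cyclic feedback system. For such systems, a compact omega-limit set without equilibria is a periodic orbit \cite{MPS}. Each solution is bounded, and $u$ is eventually bounded away from zero because $v$ is bounded. If the limit set contains the stable equilibrium, the solution converges to it.
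\end{proof}

Choose the unit of time so that $\int_0^\infty th(t)\,dt=\sum_i\tau_i=1$. Let $\tau_*=\max_i\tau_i$ and $\tau=1-\tau_*\in(0,1)$, and write $H(s)=H_1(s)/(1+\tau_*s)$. Since $H_1$ is the transform of a probability density with mean $\tau$,
\begin{equation}\label{eq:H1}
|H_1(i\omega)-1|\le\tau|\omega|\qquad(\omega\in\R).
\end{equation}

\begin{lemma}\label{lem:local}
If $\sigma\tau<1/2$, the equilibrium is exponentially stable for every $\kappa$.
\end{lemma}

\begin{proof}
Put $S=\kappa+\sigma$. Zero is not a root of \eqref{eq:char}. A root $i\omega\neq0$ would satisfy
\[
(1+i\omega/S)(1+i\tau_*\omega)=-\frac{\kappa\sigma}{S}\,\frac{H_1(i\omega)}{i\omega}.
\]
Taking moduli gives $\tau_*\omega^2\le\kappa\sigma/S\le S/4$. Taking real parts and using \eqref{eq:H1} gives $1-\tau_*\omega^2/S\le\sigma\tau<1/2$, a contradiction. For small $\sigma$ the roots are near $-\kappa$ and $-1/\tau_i$, apart from one root $-\sigma+o(\sigma)$. The claim follows by continuity in $\sigma$.
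\end{proof}

Now consider a nonconstant periodic solution. All its components are positive. Let $\av\cdot$ and $\|\cdot\|$ denote the mean and the root mean square over a period, and let $U=\max u$. Since $\av{\dot z}=0$, we have $\av y=\av u=1$. Also $w\not\equiv0$. Write the second equation of \eqref{eq:z} as
\begin{equation}\label{eq:log}
(\log u)^{\textstyle\cdot}+\sigma u-\kappa/u=-\kappa\sigma z ,
\end{equation}
multiply by $w$, and average. With $\widehat w(\omega)$ the Fourier coefficients of $w$, this gives
\begin{equation}\label{eq:id}
\Big(\frac1\kappa+\frac1{\sigma U}\Big)\|w\|^2\le\frac{\av{w^2}}{\kappa}+\frac{\av{w^2/u}}{\sigma}=-\av{zw}=\sum_{\omega\ne0}\frac{-\Im H(i\omega)}{\omega}\,|\widehat w(\omega)|^2 .
\end{equation}
Since $-\Im H(i\omega)/\omega=\int_0^\infty h(t)\,\omega^{-1}\sin(\omega t)\,dt\le1$, it follows that
\begin{equation}\label{eq:nec}
\kappa>1\qquad\text{and}\qquad \sigma U>1 .
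\end{equation}

\begin{lemma}\label{lem:amp}
We have $U\le1+\kappa+\sqrt{\kappa/\sigma}$. If $r>0$ satisfies $\int_0^\infty h(t)(t+r)^{-1}dt>\sigma$ and $\kappa>4/(\sigma r^2)$, then also $U\le2/(\sigma r)$.
\end{lemma}

\begin{proof}
Let $z$ attain its minimum at $t=0$. Then $1=y(0)=\int_0^\infty h(t)u(-t)\,dt$. Since $\dot u\le\kappa$, this gives $u(0)\le1+\kappa$, so $\min z\ge-(1+\kappa)/\kappa$. At a maximum of $u$ we have $uv=1$, hence
\begin{equation}\label{eq:atmax}
\frac1{\sigma U}-\frac U\kappa\ge\min z .
\end{equation}
The first bound follows.

For the second, by \eqref{eq:atmax} it suffices to show $z(0)\ge r/2$. Otherwise $z(t)\le r/2-t$ for $t\le0$. Put $\bar u(t)=1/(\sigma(r-t))$, so that $\dot{\bar u}=\sigma\bar u^2$. At any time $t\le0$ with $u\le\bar u$, equation \eqref{eq:z} gives
\[
\dot u-\dot{\bar u}\ge\sigma\bar u\,(\kappa r/2-2\bar u)>0 .
\]
Thus $u\le\bar u$ at one such time implies $u\le\bar u$ at all earlier times. This is impossible, because $\min u>0$ and $\bar u(-\infty)=0$. So $u>\bar u$ on $(-\infty,0]$, and $y(0)\ge\sigma^{-1}\int_0^\infty h(t)(t+r)^{-1}dt>1$, a contradiction.
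\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}(i)]
We show that $\sigma\tau<1/2$ and that no nonconstant periodic solution exists. Lemmas~\ref{lem:PB} and~\ref{lem:local} then give the result.

\textbf{Case 1: $\sigma\le1/6$.} Clearly $\sigma\tau<1/2$. By Jensen's inequality, $r=1/\sigma-1$ satisfies the integral condition of Lemma~\ref{lem:amp}. Moreover $4/(\sigma r^2)\le24/25<\kappa$. Hence $\sigma U\le2/r\le2/5$, contradicting \eqref{eq:nec}.

\textbf{Case 2: $1/6<\sigma\le c_0\Lambda$.} For $s>0$ we have $1/H(s)\ge1+s$ and $1/H(s)\ge\frac12(1-\sum_i\tau_i^2)s^2\ge\tau s^2/2$. Splitting the integral at $1/\tau$,
\[
\Lambda=\int_0^\infty H(s)\,ds\le3+\log(1/\tau).
\]
For $c_0\le1/36$ it follows that
\begin{equation}\label{eq:tausmall}
\tau\le e^{-\sigma/(2c_0)} .
\end{equation}
In particular $\sigma\tau<1/2$, $\tau_*\ge1/2$, and $\tau\le r:=\frac12e^{-3\sigma}$. Since $H(s)\ge e^{-\tau s}/(1+s)$,
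\[
\int_0^\infty\frac{h(t)}{t+r}\,dt=\int_0^\infty e^{-rs}H(s)\,ds\ge\frac1e\log\Big(1+\frac1{2r}\Big)>\sigma .
\]
Below, $P$ denotes quantities $e^{C\sigma}$ with $C$ absolute, possibly changing from line to line. Since $\sigma>1/6$, they absorb constants and powers of $\sigma$. Using the first bound of Lemma~\ref{lem:amp} if $\kappa\le4/(\sigma r^2)$, and the second otherwise, we get $U\le P$.

The function $v/\sigma+\sum_i\tau_ix_i$ has derivative $u(1-v)$, so $v=1$ at its maximum. Hence $v\le1+\sigma U$. At a minimum of $u$ we have $u=1/v$, and at a minimum of $v$ we have $v=y/u$. Thus $u,y,v\in[1/P,P]$. The same bounds hold for the periodic solution $X$ of $\tau_*\dot X=u-X$.

We apply Jongeneel's function \cite{Jong} to this slowest stage. With $f(X)=X\log X-X+1$ and $q=uv$, put
\[
V=\tau_*f(X)+\frac{w^2}{2\kappa}+\frac{v-1-\log v}{\sigma}.
\]
Differentiation gives
\[
\dot V=-J+(1-1/v)(y-X),\qquad J=f(X)+\frac1v\big[X-1-q\log X+(q-1)^2\big].
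\]
As observed in \cite{Jong}, the bracket is nonnegative. With $l=\log X$, it is at least $e^l-1-l-l^2/4\ge0$ if $l\ge-2$. If $l<-2$, it is increasing in $q\ge0$ and equals $X$ at $q=0$. Therefore $(X-1)^2\le PJ$. Since $X-1\ge\log X$, we also get $(q-1)^2\le2vJ+\log^2X\le PJ$.

Now $1-1/v=(q-1)/v-w$, and \eqref{eq:H1} gives $\|y-X\|\le\tau\|\dot X\|\le2\tau\|w\|$. Averaging $\dot V$, we obtain
\[
\|X-1\|^2+\|q-1\|^2\le P\tau\|w\|\,\big(\|w\|+\|q-1\|\big),
\]
and hence $\|X-1\|^2\le P\tau\|w\|^2$. Finally, \eqref{eq:H1} shows that $-\Im H(i\omega)/\omega\le\tau_*/(1+\tau_*^2\omega^2)+\tau$. So \eqref{eq:id} yields
\[
\|w\|^2\le\sigma U\big(\|X-1\|^2+\tau\|w\|^2\big)\le P\tau\|w\|^2 .
\]
This contradicts \eqref{eq:tausmall} if $c_0$ is a small enough absolute constant.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:threshold}(ii)}

Here $C$, $\lambda$ and $s_0$ denote positive constants depending only on the plant and $\sigma$, and $\kappa$ is large. Since $h(0)=0$, we have $h(t)\le Ct$ and $\Lambda<\infty$. Let $Y_t(s)=c^\top e^{As}x(t)$ be the free response from time $t$. Its integral is $\nu^\top x(t)$. A coordinate with $\nu_i=0$ does not contribute to it, so
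\begin{equation}\label{eq:free}
0\le Y_t(s)\le Ce^{-\lambda s}\,\nu^\top x(t).
\end{equation}
Fix $\bar y\in(4\Lambda/\sigma,1)$ and put $\Delta=\kappa^{-1/3}$. Call a time $t_0$ \emph{primed} if
\[
|z(t_0)|\le(1-\bar y)\Delta/8\qquad\text{and}\qquad Y_{t_0}\le\bar y\ \text{ on }[0,\Delta].
\]
Time zero is primed for all initial states near the origin. We show that each primed time is followed by a peak of $y$, a trough of $y$, and another primed time at least one unit later. This proves the claim.

\textbf{Step 1: burst.} Let $M=\int_{t_0}^{t_0+\Delta}u\,dt$. On this interval $y\le\bar y+C\Delta M$. Either $C\Delta M\ge(1-\bar y)/2$, or $y\le(1+\bar y)/2$ throughout. In the second case $z(t_0+s)\le(1-\bar y)(\Delta/8-s/2)$, and $u\ge-\kappa z$ gives $M\ge(1-\bar y)\kappa\Delta^2/8$. In both cases $M\ge\kappa^{1/3}/C$. For a fixed $t_*$ with $h(t_*)>0$, it follows that $y(t_0+t_*)\ge\kappa^{1/3}/C$.

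\textbf{Step 2: windup.} We have $z>-2$ after $t_0$. Indeed, suppose $z$ first reaches $-2$ at time $t$. Then $t\ge t_0+1$, and on $[t-1,t]$ we have $z\le-1$ and $u\ge\kappa$. Since $h$ is analytic and nonzero, $y(t)\ge\kappa\int_0^1h>1$, so $\dot z(t)>0$, a contradiction.

The function $W=z+\nu^\top x$, a variant of one used in \cite{WOS}, satisfies $\dot W=u-1$. Let $R=\sup_{t\ge t_0}W$, which is finite. Then $R\ge M-2\ge\kappa^{1/3}/C$, and $\nu^\top x\le R+2$ after $t_0$. Choose $t_1\ge t_0$ with $W(t_1)\ge R-1$. By \eqref{eq:free}, for a suitable $s_0$,
\[
z(t_1+s)\ge W(t_1)-\int_s^\infty Y_{t_1}-s\ge R/2\qquad(s_0\le s\le R/5).
\]
On this interval, \eqref{eq:z} gives $\dot u\le-\sigma u^2$ whenever $u\ge2/(\sigma R)$. Hence $u(t_1+s)\le C/R$ for $R/10\le s\le R/5$. Put $t_2=t_1+R/5$. Applying \eqref{eq:free} at time $t_1+R/10$, we obtain
\[
z(t_2)>0,\qquad u(t_2)\le\epsilon,\qquad \sup_{s\ge0}Y_{t_2}(s)\le\epsilon,\qquad\text{where }\epsilon=C\kappa^{-1/3}.
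\]
In particular $y(t_2)\le\epsilon$.

\textbf{Step 3: descent.} Let $[t_2,t_3)$ be the maximal interval on which $z>0$ and $y<1/2$. There $\dot z<-1/2$, so $t_3<\infty$ and $z(t_3-s)\ge s/2$. The function $1/(\sigma z)$ increases on this interval, and $\dot u<0$ whenever $u\ge1/(\sigma z)$. Also $\dot u\le\kappa-\sigma u^2$. Therefore
\[
u(t_3-s)\le\min\Big\{\epsilon+\frac2{\sigma s},\ \sqrt{\kappa/\sigma}\Big\}\qquad(0<s\le t_3-t_2).
\]
It follows that $y(t_3)\le2\epsilon+2\Lambda/\sigma<1/2$, so $z(t_3)=0$. For $0\le r\le\Delta$, split the convolution at $s=\Delta$ and use $1/s\le2/(r+s)$ for $s\ge\Delta$:
\[
Y_{t_3}(r)\le\epsilon+\int_0^{t_3-t_2}h(r+s)\,u(t_3-s)\,ds\le2\epsilon+C\Delta^2\sqrt\kappa+\frac{4\Lambda}\sigma\le\bar y .
\]
The last step uses $\Delta^2\sqrt\kappa=\kappa^{-1/6}$. Thus $t_3$ is primed, and $t_3-t_0\ge R/5\ge1$. \qed

\subsection{Proof of Theorem~\ref{thm:universal}}

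Suppose the linearization has $m$ simple pairs of eigenvalues $\lambda_j,\bar\lambda_j$ near $\pm i\omega_j$, with $\omega_1,\dots,\omega_m$ rationally independent, and all other eigenvalues are stable. On a center manifold the system has the normal form
\begin{equation}\label{eq:nf}
\dot\zeta_j=\zeta_j\big(\lambda_j+\psi_j(r)\big)+O(|\zeta|^{2D+2}),\qquad \zeta_j=\sqrt{r_j}\,e^{i\theta_j},
\end{equation}
where $\psi_j$ is a polynomial of degree at most $D$ and $\psi_j(0)=0$; see Lemma~\ref{lem:cm}. The key fact is that the plant controls the real parts of all coefficients up to any order.

\begin{proposition}\label{prop:real}
Fix $\kappa,\sigma>0$ and $m,d\ge1$. There is a smooth family of tapped cascades with $G=1$, common $A,b$, and parameter $\xi$, and there is a value $\xi_*$, with the following properties. At $\xi_*$ the closed loop has $m$ simple imaginary pairs with rationally independent frequencies, and all other eigenvalues are stable. The map sending $\xi$ to the terms of degree at most $d$ of $\big(\Re(\lambda_j+\psi_j)\big)_{j=1}^m$ vanishes at $\xi_*$ and is a submersion there.
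\end{proposition}

\begin{proof}
Fix rationally independent $\omega_1,\dots,\omega_m>0$. We will choose four parameters $a,\gamma,1/\rho,\mu$, each small in terms of the previous ones.

\textbf{Step 1: a slow plant.} Rescaling time, we may replace $(\kappa,\sigma)$ by $(\kappa/\mu,\sigma/\mu)$. We use tapped cascades with one stage of rate $1/\mu$ followed by $N$ stages of rate $\rho$:
\begin{equation}\label{eq:tap}
H(s)=\frac{Q(s)}{1+\mu s},\qquad Q(s)=\sum_{l=0}^Nc_l(1+s/\rho)^{-l},\qquad c_l>0,\quad Q(0)=1 .
\end{equation}
In the coordinates $(w,z,x)$, the only nonlinear term is $\mathcal P=-(u-1)(v-1)$, and it enters only the equation for $w$. By \eqref{eq:sys} and \eqref{eq:z}, the transfer function from $\mathcal P$ to $w$ is $\mu K(s)$, where
\[
K(s)=\frac{s(1+\mu s)}{\sigma\,\big(Q(s)+\Pi(\mu s)\big)},\qquad \Pi(s)=\frac{s(1+s)(s+\kappa+\sigma)}{\kappa\sigma}.
\]
The eigenvalues are the $N+3$ roots of $(s+\rho)^N(Q(s)+\Pi(\mu s))$. The equation for $u$ also gives
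\[
\mathcal P=g(w)+\frac\mu\kappa\,\frac{d}{dt}\ell(w),\qquad g(w)=\frac{w^2}{1+w},\qquad \ell(w)=w-\log(1+w).
\]

\textbf{Step 2: the amplitude equations.} Suppose $K$ has simple poles $\lambda_j=i\omega_j$ with residues $\varrho_j$, and no imaginary poles other than $\pm i\omega_j$. For a formal series in $(\zeta,\bar\zeta)$ and $k\in\mathbb Z^m$, a subscript $k$ selects the terms proportional to $e^{ik\cdot\theta}$. The mean over $\theta$ is $\av\cdot$, and $\one_j$ is the $j$th unit vector. Put
\[
w_0=\sum_j(\zeta_j+\bar\zeta_j),\qquad g_k=(g(w_0))_k,\qquad \mathcal N=\sum_j\big(\psi_j\zeta_j\partial_{\zeta_j}+\bar\psi_j\bar\zeta_j\partial_{\bar\zeta_j}\big).
\]
On the $k$th harmonic, time differentiation acts as $ik\cdot\omega+\mathcal N$, and $\mathcal N$ raises degrees. Let $K_k$ be the Taylor series of $K$ about $ik\cdot\omega$, with the polar term removed when $k=\pm\one_j$.

Normalize the eigenvectors to have $w$-component one. Normalize $\zeta$ by requiring that the harmonic $\one_j$ of the $j$th spectral coordinate equal $\zeta_j$. The formal invariance equation for the center manifold then gives
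\begin{equation}\label{eq:rec}
\zeta_j\psi_j=\mu\varrho_j\mathcal P_{\one_j},\qquad
w=w_0+\mu\sum_kK_k(\mathcal N)\mathcal P_k,\qquad
\mathcal P=g(w)+\frac\mu\kappa(\omega\cdot\partial_\theta+\mathcal N)\,\ell(w).
\end{equation}
Since $\mathcal P$ starts at degree two, \eqref{eq:rec} determines everything degree by degree. Each coefficient is a polynomial in $\mu$, the residues, finitely many coefficients of the $K_k$, and their conjugates.

At $\mu=0$ we have $\av{\mathcal P\,\partial_{\theta_j}w_0}=\av{g(w_0)\partial_{\theta_j}w_0}=0$. So we may define
\[
\Gamma_j=\mu^{-1}\av{\mathcal P\,\partial_{\theta_j}w_0}=-2\mu^{-1}\Re\big(i\bar\zeta_j\mathcal P_{\one_j}\big),
\]
truncated at degree $d+1$ in $r$. This is again polynomial in the same data. The vector $\Gamma$ lies in the space $\mathcal V$ of polynomial vectors of degree at most $d+1$ whose $j$th component is divisible by $r_j$ and has no linear term. By \eqref{eq:rec}, up to that degree,
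\begin{equation}\label{eq:radial}
2r_j\Re\psi_j=-\mu^2(\Im\varrho_j)\,\Gamma_j\qquad\text{if }\Re\varrho_j=0 .
\end{equation}
Since $\mathcal N=O(\mu)$, we have $w=w_0+\mu\sum_kK_k(0)g_k+O(\mu^2)$. Using $g'(w_0)\partial_{\theta_j}w_0=\sum_kik_jg_k$, we find
\begin{equation}\label{eq:golden}
\Gamma_j\big|_{\mu=0}=2\sum_{k\cdot\omega>0}k_j\,\Im K_k(0)\,|g_k|^2+\frac{\Theta_j}{\kappa},\qquad
\Theta_j=\av{(\omega\cdot\partial_\theta)\ell(w_0)\;\partial_{\theta_j}w_0}.
\end{equation}

Let $\mathcal I=\{k: k\cdot\omega>0,\ 2\le|k|_1\le d+1\}$. After truncation, only $k\in\mathcal I$ and $k=\one_j$ contribute to the sum in \eqref{eq:golden}. We claim that the truncated linear map
\[
L:\R^{\mathcal I}\to\mathcal V,\qquad (L\chi)_j=\sum_{k\in\mathcal I}k_j\,(k\cdot\omega)\,\chi_k\,|g_k|^2,
\]
is onto. Since $g(w)=\sum_{l\ge2}(-w)^l$, the lowest term of $|g_k|^2$ is a positive multiple of $\prod_jr_j^{|k_j|}$. Given a multi-index $\beta$, the vectors $k$ with $|k_j|=\beta_j$ span all vectors supported on the support of $\beta$. So $L$ is triangular with respect to degree, with surjective diagonal blocks. This proves the claim.

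The pole $\lambda_j$, its residue, and the Taylor coefficients in \eqref{eq:rec} still make sense when $\lambda_j$ is only close to $i\omega_j$, and when $Q$ is any real-symmetric function analytic near the imaginary axis. Inserting them in the same polynomials defines
\[
\mathcal G(\mu,Q)=\big((\lambda_j-i\omega_j)_j,\ (\Re\varrho_j)_j,\ \Gamma\big)\in\mathbb C^m\times\R^m\times\mathcal V .
\]
This depends smoothly on $\mu$, including at $\mu=0$, and on the restriction of $Q$ to finitely many small discs. We seek a family $Q_\xi$ for which $\xi\mapsto\mathcal G(\mu,Q_\xi)$ has a \emph{regular zero}, meaning a zero with surjective derivative.

\textbf{Step 3: a regular zero at $\mu=0$.} Let $\xi=(o,\varphi,\chi)\in\mathbb C^m\times\R^m\times\R^{\mathcal I}$. Put $\phi_k=(\chi_k+i)^{-1/2}$, choosing the root with positive real part. Define
\[
f_+(s)=\prod_j\frac{s-i\omega_j-o_j}{s-i\omega_j-o_j+\gamma e^{i\varphi_j}}\ \prod_{k\in\mathcal I}\Big(\frac{s-ik\cdot\omega+\gamma\phi_k}{s-ik\cdot\omega+\gamma}\Big)^2,\qquad f(s)=f_+(s)\overline{f_+(\bar s)},
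\]
\[
Q_\xi(s)=a\,f(s)\,\frac{s+\gamma/(2af(0))}{s+\gamma/2}.
\]
Then $Q_\xi(0)=1$ and $Q_\xi(\infty)=a$. The zeros of $Q_\xi$ are $i\omega_j+o_j$, their conjugates, and points of the open left half-plane. So the first component of $\mathcal G(0,Q_\xi)$ is exactly $o$.

Set $o=0$. The frequencies $\omega_j$ and $k\cdot\omega$, $k\in\mathcal I$, are distinct. Near any one of them, all factors except the one belonging to it are smooth in $\gamma$ and tend to one as $\gamma\to0$. Since $K=s/(\sigma Q_\xi)$, the following quantities extend smoothly to $\gamma=0$, with values
\[
\frac{\varrho_j}\gamma=\frac{i\omega_je^{i\varphi_j}}{\sigma a},\qquad K_{\one_j}(0)=\frac{i\omega_j}{\sigma a},\qquad K_k(0)=\frac{i(k\cdot\omega)(\chi_k+i)}{\sigma a}\quad(k\in\mathcal I).
\]
By \eqref{eq:golden}, at $\gamma=0$ the equations $\Re\varrho_j/\gamma=0$ and $\Gamma=0$ read
\[
\sin\varphi_j=0,\qquad (L\chi)_j=-\omega_j|g_{\one_j}|^2-\frac{\sigma a}{2\kappa}\,\Theta_j .
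\]
As $L$ is onto, they have a regular solution with $\varphi=0$ and with $\chi$ bounded uniformly in $a\in(0,1)$. By the implicit function theorem, $\mathcal G(0,Q_\xi)$ has a nearby regular zero $\xi_0$ for each fixed $a$ and all small $\gamma>0$.

Next we check that the inverse Laplace transform $h_\xi$ of $Q_\xi-a$ is positive for $\xi$ near $\xi_0$. The pole $-\gamma/2$ has residue $\gamma\big((1-a)/2+O(\gamma)\big)$. Each other pole $s_1$ has $\Re s_1\le-0.9\gamma$ and principal part
\[
a\gamma\Big(\frac{C_1}{s-s_1}+\frac{\gamma C_2}{(s-s_1)^2}\Big).
\]
Once $\gamma$ is small in terms of $a$, the numbers $C_1,C_2$ are bounded independently of $a$ and $\gamma$. These poles therefore contribute at most $Ca\gamma e^{-\gamma t/2}$ in absolute value, with $C$ independent of $a$ and $\gamma$. Fixing first $a$ and then $\gamma$ small gives $h_\xi(t)\ge\gamma e^{-\gamma t/2}/8$.

\textbf{Step 4: passing to a tapped cascade.} Lemma~\ref{lem:erlang} provides functions $Q^\rho_\xi$ of the form \eqref{eq:tap}. As $\rho\to\infty$, they converge to $Q_\xi$ on a half-plane $\Re s\ge-\gamma'$, locally uniformly and with first derivatives in $\xi$. They also stay away from zero for large $|s|$ in that half-plane. Regular zeros persist under $C^1$-small perturbations. So for a fixed large $\rho$, the map $\mathcal G(0,Q^\rho_\xi)$ has a regular zero near $\xi_0$. By Hurwitz's theorem, the only zeros of the corresponding $Q^\rho_\xi$ in $\Re s\ge0$ are the simple zeros $\pm i\omega_j$.

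This regular zero persists for small $\mu>0$; call it $\xi_*$. As $\mu\to0$, $N$ eigenvalues converge to the zeros of $Q^\rho_\xi$. The other three, multiplied by $\mu$, converge to the roots of $\Pi+Q^\rho_\xi(\infty)$. With $S=\kappa+\sigma$, these are the roots of
\[
s^3+(1+S)s^2+Ss+\kappa\sigma Q^\rho_\xi(\infty),
\]
which is Hurwitz because $0<Q_\xi^\rho(\infty)<1$ and $S^2>\kappa\sigma$. So the spectrum is as claimed for a fixed small $\mu$.

Finally, let $Z$ be the submanifold where the first two components of $\mathcal G$ vanish. On $Z$, the map $\Gamma$ is a submersion vanishing at $\xi_*$, and $\Im\varrho_j\neq0$. By \eqref{eq:radial}, the truncation of $(\Re\psi_j)_j$ at degree $d$ is also a submersion on $Z$ vanishing at $\xi_*$. The map $(\Re\lambda_j)_j$ is a submersion that vanishes on $Z$. Together these prove the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
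Translate $\mathcal B$ into the open positive orthant. By polynomial approximation on $\mathcal B\cup\{0\}$, choose polynomials $P_j$, of degree at most some $d\ge1$, with
\[
P_j(0)<0,\qquad \big\|(p_jP_j(p))_j-F\big\|_{C^1(\mathcal B)}<\varepsilon/2 .
\]
We may assume that $\varepsilon$ is so small that all fields $\varepsilon$-close to $F$ point inward.

Define $\eta$ by $\delta=\eta^{d+1/2}$. All coefficients of the polynomials $\frac\delta2P_j(r/\eta)$ are $O(\eta^{1/2})$. By Proposition~\ref{prop:real}, for small $\delta$ there is a parameter $\xi$, tending to $\xi_*$, for which these polynomials are the terms of degree at most $d$ of $\Re(\lambda_j+\psi_j)$. Then $\Re\lambda_j=\delta P_j(0)/2<0$, which proves (i).

Take $D=3d+1$ in \eqref{eq:nf} and put $r=\eta p$. For $p$ in a neighborhood of $\mathcal B$, the terms of $\psi_j$ of degree above $d$ are $O(\eta^{d+1})=O(\delta\eta^{1/2})$. The remainder in \eqref{eq:nf} contributes $O(\eta^{D+1/2})=O(\delta^3)$ to $\dot p$ and $\dot\theta$. Both bounds hold in $C^1$. Thus
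\[
\dot p_j=\delta\big(p_jP_j(p)+O(\eta^{1/2})\big)+O(\delta^3),\qquad
\dot\theta_j=\Im\big(\lambda_j+\psi_j(\eta p)\big)+O(\delta^3),
\]
where the $O(\eta^{1/2})$ term does not depend on $\theta$. This is (iii). The part $\mathcal M$ of the center manifold where $p\in\mathcal B$ is forward invariant and absorbs a neighborhood of itself within that manifold. Lemma~\ref{lem:cm} now gives (ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:chaos}]
For the first claim take $m=1$, and let $F$ have the prescribed number of hyperbolic sinks. Around each sink choose an interval on which $F'<0$. For small $\varepsilon$ and $\delta$, the field $dp/d\theta$ points into this interval and has negative $p$-derivative there. The return map to $\theta=0$ is thus a contraction of the interval, and its fixed point is a stable limit cycle.

For the second, let $F$ have a hyperbolic attractor with nonzero unstable bundle. An example is the suspension of the Smale solenoid \cite{KH}, embedded in $\R^m$ with contracting normal directions. Let $\mathcal B$ be a small trapping region around it. For some $T$, the time-$T$ map of the product field $(F,0)$ on $\mathcal B\times\mathbb T^m$ strictly preserves and expands a cone field around the unstable bundle.

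Use the time $\delta t$, and multiply lengths on the torus by $\delta^{3/2}$. By (iii), the Jacobian on $\mathcal M$ then differs from $\operatorname{diag}(DF,0)$ by $O(\varepsilon+\delta^{1/2})$, and the $p$-equation is equally close to $F$. Neither the cone field nor the product Jacobian depends on $\theta$. So the cone field remains invariant and expanded, and every solution in $\mathcal M$ has a positive Lyapunov exponent.
\end{proof}

\section{Explicit analysis in $\R^4$}\label{sec:4d}

The gene expression plant of \cite{BGK} is
\begin{equation}\label{eq:gene}
\dot x_1=\beta_1z_1-\beta_2x_1,\qquad \dot x_2=\beta_3x_1-\beta_4x_2,\qquad y=x_2,
\end{equation}
with all $\beta_i>0$. For this plant,
\[
H(s)=\frac{\beta_2\beta_4}{(s+\beta_2)(s+\beta_4)},\qquad
\Lambda=\frac{\beta_2\beta_4\log(\beta_2/\beta_4)}{\beta_2-\beta_4},
\]
with $\Lambda=\beta_2$ when $\beta_2=\beta_4$. Put $B=\beta_2+\beta_4$.

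\begin{theorem}\label{thm:4d}
Consider \eqref{eq:orig} with the plant \eqref{eq:gene}.
\begin{enumerate}[label=(\roman*)]
\item If $\sigma\le B$, the equilibrium is exponentially stable for every $\kappa$.
\item If $4\Lambda<\sigma\le B$ and $\kappa$ is large, then nevertheless every solution starting near the origin converges to a periodic orbit on which $\max y/y^*\ge\kappa^{1/3}/C$. Such values of $\sigma$ exist whenever one degradation rate is at least nine times the other. Moreover $B/\Lambda\to\infty$ as the ratio of the rates tends to infinity.
\item If $\beta_2\ne\beta_4$, then for every large $\kappa$ there is an interval of values of $\sigma$ for which an exponentially stable equilibrium coexists with a nonconstant periodic orbit.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose the unit of time so that $\beta_2\beta_4=1$. Then $H(s)=1/(s^2+Bs+1)$.

(i) With $S=\kappa+\sigma$, the Routh--Hurwitz condition for \eqref{eq:char} is
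\[
\kappa\sigma<\frac{SB(S^2+SB+1)}{(S+B)^2}.
\]
The right side exceeds $BS^2/(S+B)$, and $BS^2-\kappa\sigma(S+B)=(B-\sigma)S\kappa+\sigma^2B>0$.

(ii) Combine (i), Theorem~\ref{thm:threshold}(ii) and Lemma~\ref{lem:PB}. With $l=|\log(\beta_2/\beta_4)|$ we have $B/\Lambda=2\sinh(l)/l$. This increases to infinity with $l$, and equals $80/(9\log9)>4$ at $l=\log 9$.

(iii) Differentiating \eqref{eq:log} shows that periodic solutions satisfy, with $\partial=d/dt$,
\begin{equation}\label{eq:hopf}
\Psi(\partial,\sigma)w=\frac1\kappa\,\partial^2\Big(\frac{w^2}2-\frac{w^3}3\Big)+\partial(w^2-w^3)+O(w^4),
\qquad \Psi(s,\sigma)=s+\frac{s(s+\sigma)}\kappa+\sigma H(s).
\end{equation}
At $1/\kappa=0$, the roots of $\Psi$ are those of $s^3+Bs^2+s+\sigma$. They are stable for $\sigma<B$. At $\sigma=B$ they are $\pm i$ and $-B$, and the pair crosses the axis transversally. For large $\kappa$ the additional root is asymptotic to $-\kappa$, and the crossing persists at some $\sigma_H\to B$ with frequency $\omega_H\to1$.

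By the Hopf theorem \cite{HKW}, there is a branch of periodic solutions
\[
w=2\Re\big(\epsilon e^{i\omega t}+\epsilon^2w_2e^{2i\omega t}\big)+O(\epsilon^3),\qquad
\omega=\omega_H+\omega_2\epsilon^2+o(\epsilon^2),\qquad \sigma=\sigma_H+\sigma_2\epsilon^2+o(\epsilon^2).
\]
There is no constant term, because $\av w=0$. With $s=i\omega_H$, the second and first harmonics of \eqref{eq:hopf} give
\[
\Psi(2s,\sigma_H)\,w_2=2s+\frac{2s^2}\kappa,\qquad
i\omega_2\Psi_s+\sigma_2\Psi_\sigma=s(2w_2-3)+\frac{s^2}{\kappa}(w_2-1),
\]
where the partial derivatives are taken at $(s,\sigma_H)$. As $\kappa\to\infty$,
\[
\Psi_s\to2+\frac{2i}B,\qquad \Psi_\sigma\to-\frac iB,\qquad w_2\to\frac{4B+6i}{3(B+2i)} .
\]
The limiting equation for the real unknowns $\omega_2,\sigma_2$ is therefore
\[
\Big(2+\frac{2i}B\Big)\omega_2-\frac{\sigma_2}B=-\frac{B^2+12+4iB}{3(B^2+4)} .
\]
It is nonsingular, and its solution has
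\begin{equation}\label{eq:sigma2}
\sigma_2=-\frac{B(B^2-4)}{B^2+4}=-\frac{B\,(\beta_2-\beta_4)^2}{B^2+4}<0 .
\end{equation}
So for large $\kappa$ the periodic orbits exist for $\sigma$ slightly below $\sigma_H$, where the equilibrium is exponentially stable.
\end{proof}

By Jongeneel's theorem \cite{Jong}, two is the smallest plant order for which local stability can fail to be global.

\section{Example}\label{sec:example}

Let the mRNA decay ten times faster than the protein:
\[
\begin{aligned}
\dot z_1&=\kappa-10.5\,z_1z_2,\\
\dot z_2&=\kappa x_2-10.5\,z_1z_2,
\end{aligned}
\qquad\text{and}\qquad
\begin{aligned}
\dot x_1&=10z_1-10x_1,\\
\dot x_2&=x_1-x_2 .
\end{aligned}
\]
Here $y^*=1$, $\sigma=10.5$, $B=11$ and $4\Lambda=\frac{40}9\log10\approx10.23$. By Theorem~\ref{thm:4d}, the equilibrium is exponentially stable for every $\kappa>0$. Yet for all large $\kappa$, switching on the circuit from zero concentrations leads to a periodic orbit. Its output peaks are at least of order $\kappa^{1/3}$, and its troughs are at most of order $\kappa^{-1/3}$.

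\section{Conclusions}\label{sec:conc}

Boundedness and local stability together do not ensure that an antithetic controller regulates its plant. For cascades, gain-independent global regulation is decided, up to absolute constants, by comparing $\sigma$ with $\Lambda$. For the wider class of tapped cascades, the Poincar\'e--Bendixson picture fails completely, even when the equilibrium is stable.

Several questions remain open. We have not determined the sharp constants in Theorem~\ref{thm:threshold}. The coefficient \eqref{eq:sigma2} vanishes when $\beta_2=\beta_4$, and we do not know whether local stability implies global stability in that case. The plants in Theorem~\ref{thm:universal} are large and finely tuned, and their attractors lie close to the equilibrium. The smallest order of a plant that produces chaos is unknown.

\appendix
\section{Technical results}

The first lemma collects standard facts on center manifolds and normal forms \cite{Carr,CLW}.

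\begin{lemma}\label{lem:cm}
Let a smooth family of vector fields, with parameter $\xi$, vanish at the origin. Suppose that at $\xi_*$ the Jacobian has simple eigenvalues $\pm i\omega_j$, $j=1,\dots,m$, with rationally independent $\omega_j$, and that all other eigenvalues are stable. Fix $D$. For $\xi$ near $\xi_*$ there is a locally invariant manifold of dimension $2m$, of any prescribed finite smoothness, with coordinates in which \eqref{eq:nf} holds. The coefficients depend smoothly on $\xi$. The remainder has derivative $O(|\zeta|^{2D+1})$, and both bounds are uniform in $\xi$.

A fixed neighborhood of the origin is continuously fibered over this manifold. A solution approaches the solution through its base point exponentially, provided the latter stays close to the origin.
\end{lemma}

Any normalization of the formal invariance equation, such as the one in \eqref{eq:rec}, yields such coordinates. To see this, truncate the formal solution and project it onto the center spectral subspace. The Taylor coefficients of the manifold satisfy the same nonresonant equations as the formal solution, so the two agree to the required order.

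The second lemma is a version of the classical approximation of densities by mixtures of Erlang densities \cite{Asm}.

\begin{lemma}\label{lem:erlang}
Let $Q_\xi(s)=a+\int_0^\infty h_\xi(t)e^{-st}dt$, where $a>0$, $h_\xi>0$ is smooth in $(t,\xi)$, and $Q_\xi(0)=1$. Suppose that $h_\xi$ and its first derivatives in $t$ and $\xi$ are $O(e^{-\gamma t/2})$, uniformly for $\xi$ in a closed ball. Let $0<\gamma'<\gamma/2$. There are functions $Q^\rho_\xi$ of the form \eqref{eq:tap}, smooth in $\xi$, with the following properties as $\rho\to\infty$, uniformly in $\xi$.
\begin{enumerate}[label=(\roman*)]
\item $Q^\rho_\xi\to Q_\xi$ and $\partial_\xi Q^\rho_\xi\to\partial_\xi Q_\xi$, locally uniformly on $\Re s\ge-\gamma'$.
\item $|Q^\rho_\xi(s)|\ge a/2$ on that half-plane for $|s|\ge C$, with $C$ independent of $\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
For integer $\rho$ put $N=\rho^2$, $a_l=\int_{(l-1)/\rho}^{l/\rho}h_\xi\,dt>0$, and
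\[
\widetilde Q(s)=a+\sum_{l=1}^Na_l(1+s/\rho)^{-l}.
\]
Fix $\gamma''\in(\gamma',\gamma/2)$. For large $\rho$ and $\Re s\ge-\gamma'$ we have $|1+s/\rho|^{-l}\le e^{\gamma''l/\rho}$. Also $(1+s/\rho)^{-l}\to e^{-st}$ when $l/\rho\to t$. Dominated convergence gives (i) for $\widetilde Q$.

With $a_0=a_{N+1}=0$, summation by parts gives
\[
s\big(\widetilde Q(s)-a\big)=\rho\sum_{l=0}^N(a_{l+1}-a_l)(1+s/\rho)^{-l}.
\]
For $0<l<N$ we have $|a_{l+1}-a_l|\le C\rho^{-2}e^{-\gamma l/(2\rho)}$, and the two boundary terms are $O(1)$. Thus $|\widetilde Q(s)-a|\le C/|s|$. Since $\widetilde Q(0)\to1$ together with its first derivatives in $\xi$, the function $Q^\rho_\xi=\widetilde Q/\widetilde Q(0)$ has both properties.
\end{proof}

\end{document}
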